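\documentclass[reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{example}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title{Odd Pfaffians on stratified spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Chern-Gauss-Bonnet formula for exact wedge metrics on compact stratified spaces of any depth and dimension. Each chain of strata contributes an explicit local integral, built from the Gaussian error function of the link metrics and from the second fundamental forms of the strata. For totally geodesic strata the integrand is a Pfaffian times a product of odd Pfaffians. In depth one we thereby evaluate the transgression term of Cibotaru and Moroianu for all first-order perturbations of an edge metric. The formula is stable under non-smooth perturbations down to a sharp order of decay. We also obtain a counterpart for complete manifolds with fibered corners.
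\end{abstract}
\maketitle

\section{Introduction}

The Gauss-Bonnet formula of Cibotaru and Moroianu \cite{CM} expresses the Euler characteristic of an even-dimensional manifold with an incomplete edge as the integral of the Pfaffian plus one correction term, namely the Pfaffian of the edge times the \emph{odd Pfaffian} of the link. Their link is a closed manifold, so singular strata never meet. Their formula is explicit for model metrics and for smooth perturbations of second order, while for a general first-order perturbation it contains a transgression which is left unevaluated. Here we allow stratified spaces of any depth together with all first-order perturbations, and we compute every term.

\subsection*{Double forms and the error function}
Let $(Z,h)$ be a Riemannian manifold of dimension $m$. Double forms are multiplied by $(\alpha\otimes a)(\beta\otimes b)=(\alpha\wedge\beta)\otimes(a\wedge b)$, and those of bi-degrees $(p,p)$ form a commutative algebra. The Berezin integral $\cB$ turns the top component into a density, with $\cB(h^m/m!)=|\vol_h|$. The curvature form is $R(A,A';v,v')=\langle R(A,A')v',v\rangle$, so that $R=h^2/2$ on the unit sphere. The function
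\[
\Phi(t):=\frac1{\sqrt{2\pi}}\int_{-\infty}^te^{-s^2/2}ds
=\frac12+\frac1{\sqrt{2\pi}}\sum_{i\geq0}(-1)^i\frac{(2i-1)!!}{(2i+1)!}\,t^{2i+1}
\]
is applied to double forms through its Taylor series. Set
\begin{align*}
\eu(h):=(2\pi)^{-m/2}\cB\big(e^{R}\big),&&\tau(h):=(2\pi)^{-m/2}\cB\big(\Phi(-h)e^{R}\big).
\end{align*}
The first is the normalized Pfaffian, or Euler density. For even $m$ we have $\tau=\eu/2$. For $m=2l-1$, the polynomial $(2\pi)^l\tau$ is the one defining the odd Pfaffian in \cite[Definition 1.1]{CM}. We work with densities and assume no orientability. With our signs $\tau$ integrates to $-1$ on an odd-dimensional unit sphere.

\subsection*{Wedge singularities}
A compact smoothly stratified space is resolved by a compact manifold with corners $M^n$ with an \emph{iterated fibration structure} \cite{ALMP,AG}. Every boundary hypersurface $H$ is embedded and carries a fibration $\phi_H:H\to B_H$, whose base resolves a stratum and whose fiber resolves its link. We take the fibers connected, as we may after passing to a finite cover of $B_H$, and we allow them to be points. Near a point lying on exactly $k$ hypersurfaces, these can be ordered as $H_1,\dots,H_k$ so that there are \emph{adapted coordinates}
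\begin{align*}
(u^a)=(y_0,x_1,y_1,\dots,x_k,y_k),&& x_j\geq0 .
\end{align*}
Here each $y_j$ is a possibly empty block of real variables, $H_j=\{x_j=0\}$, and $\phi_{H_j}$ is the projection onto the coordinates preceding $x_j$. We say that $y_j$ and $x_{j+1}$ have \emph{level} $j$. Put $\rho_0=1$, $\rho_j=x_1\cdots x_j$, and $w_a=\rho_j$ if $u^a$ has level $j$. We fix a product $\rho$ of defining functions of all the hypersurfaces.

The $1$-forms which vanish on the fibers of every $\phi_H$ are locally spanned by the $w_a\,du^a$. They are the sections of the dual of the \emph{wedge tangent bundle} $E$, which equals $TM$ over the interior $M^\circ$ and has the local frame $e_a=w_a^{-1}\partial_a$. A \emph{wedge metric} is a smooth Euclidean metric $g$ on $E$.

\begin{definition}\label{exact}
A wedge metric is \emph{exact} if near each interior point of each hypersurface there are adapted coordinates $(y,x,z)$ and a smooth symmetric form $\alpha$ on $E$ such that
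\begin{equation}\label{model}
g=dx^2+x^2h_{pq}(y,z)\,dz^pdz^q+b_{ij}(y)\,dy^idy^j+x\alpha .
\end{equation}
\end{definition}

This class contains the exact wedge metrics of \cite{AG} and the first-order perturbations of \cite{CM}. It has a description which involves no collar or defining function: \emph{$g$ is exact if and only if its Levi-Civita connection extends to a smooth connection on $E\to M$} (Proposition \ref{equiv}).

A \emph{face} $F$ is a connected component of an intersection $H_1\cap\dots\cap H_k$ with $k\geq1$. It corresponds to a chain of strata. The images $F_{j-1}=\phi_{H_j}(F)$ form a tower
\[
F=F_k\to F_{k-1}\to\dots\to F_0=B_{H_1}.
\]
Let $Z_0=F_0$ and let $Z_j$ be the fiber of $F_j\to F_{j-1}$, so that $y_j$ are coordinates on $Z_j$. An exact metric induces on the interior of $Z_j$ a metric $h_j$, with curvature form $R_j$. For $j\geq1$ it also induces a \emph{shape tensor} $\sigma_j$, the second fundamental form of the $j$-th stratum of the chain (Definition \ref{data}). This is a function on $Z_j$ whose values are sums of symmetric bilinear forms on the tangent spaces of $Z_0,\dots,Z_{j-1}$. When $k=1$ and $g$ is as in \eqref{model},
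\begin{align}\label{k1}
h_0=b,&&h_1=h,&&\sigma_1(\partial_{y^i},\partial_{y^j})=-\tfrac12\alpha(\partial_{y^i},\partial_{y^j})\big|_{x=0}.
\end{align}

Write $\sigma_j=\sum s_\mu\varepsilon_\mu$ with real functions $s_\mu$ on $Z_j$ and fixed $(1,1)$ double forms $\varepsilon_\mu$. Using the metric $h_j$, put
\begin{align*}
\Hess\sigma_j=\sum(\Hess s_\mu)\,\varepsilon_\mu,&&
|d\sigma_j|^2=\sum\langle ds_\mu,ds_{\mu'}\rangle\,\varepsilon_\mu\varepsilon_{\mu'} .
\end{align*}
These are double forms on $\bigoplus TZ_j$. The Berezin integral for the metric $\bigoplus h_j$ takes values in densities on $F$.

\begin{theorem}\label{main}
Let $g$ be an exact wedge metric on $M$. Then
\begin{equation}\label{GB}
\chi(M)=\int_M\eu(g)+\sum_F\int_F\Omega_F,
\end{equation}
where the sum runs over all faces and
\begin{equation}\label{Omega}
\Omega_F=(2\pi)^{-\frac{\dim F}2}\,\cB\Big[e^{R_0}\prod_{j=1}^k\Phi(\sigma_j-h_j)\exp\Big(R_j+\Hess\sigma_j-\tfrac12|d\sigma_j|^2\Big)\Big].
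\end{equation}
The densities $\eu(g)$ and $\Omega_F$ extend smoothly to $M$ and to $F$, respectively.
\end{theorem}

\begin{cor}\label{prod}
Suppose that in \eqref{model} one always has $\alpha(\partial_{y^i},\partial_{y^j})=0$ at $x=0$, as is the case for product-type metrics and their second-order perturbations. Then
\[
\chi(M)=\int_M\eu(g)+\sum_F\int_F\eu(h_0)\,\tau(h_1)\cdots\tau(h_k).
\]
\end{cor}

If $\partial M$ is smooth and $n$ is even, Corollary \ref{prod} is the edge formula \cite[Theorem 1.2]{CM}. Theorem \ref{main} then evaluates the transgression in \cite[Theorem 1.5]{CM}, which was computed there for conical points and for horizontal perturbations constant along the links.

\subsection*{Perturbations of wedge metrics}
In an adapted chart replace each $x_j$ by $\log x_j$. Let $\lambda_a=\rho_j$ when the new coordinate $u^a$ is $\log x_j$ or belongs to $y_j$. A smooth symmetric tensor $\beta$ on $M^\circ$ has \emph{order $\delta$} if, in these coordinates,
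\begin{align}\label{neg}
|\partial^I\beta_{ab}|\leq C\rho^{1+\delta}(\lambda_a\lambda_b)^{1/2},&&|I|\leq2,
\end{align}
on finitely many compact coordinate boxes covering a neighborhood of $\partial M$.

\begin{theorem}\label{pert}
Let $g$ be an exact wedge metric and let $g+\beta$ be a Riemannian metric on $M^\circ$, where $\beta$ has order $\delta>0$. Then $\eu(g+\beta)$ is absolutely integrable, and \eqref{GB} holds for $g+\beta$ with the densities $\Omega_F$ of $g$. This fails for $\delta=0$.
\end{theorem}

For a simple edge, \eqref{neg} asks that the components of $\beta$ in the frame $e_a$ be $O(x^{1+\delta})$ along the edge, $O(x^{1/2+\delta})$ in mixed directions, and $O(x^\delta)$ along the cone. The exponent $1$ along the edge is a true threshold. Above it nothing changes, at it the shape tensor appears, and below it the curvature integral may diverge. The integral may also diverge for wedge metrics which are not exact (Example \ref{sharp}). We make no claim that the mixed exponent $1/2$ is optimal.

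\subsection*{Manifolds with fibered corners}
Let $E^\infty$ be the bundle whose dual is spanned by $\rho^{-2}d\rho$ and $\rho^{-1}E^*$. Smooth metrics on $E^\infty$ are the complete \emph{quasi-fibered boundary} metrics of \cite{CDR}. For smooth $\partial M$ they are the fibered boundary metrics. When the Levi-Civita connection extends to $E^\infty$, we obtain for each $H$ a metric $h_0$ on the base, a metric $h_1$ on the fibers, and a vertical vector field $\xi$ with values in bilinear forms on the base (Section \ref{complete}). We write $D\xi$ for its covariant derivative along the fibers.

\begin{theorem}\label{qfb}
Let $g$ be a smooth metric on $E^\infty$ whose Levi-Civita connection extends smoothly to $M$. Then
\[
\chi(M)=\int_M\eu(g)+(2\pi)^{-\frac{n-1}2}\sum_H\int_H\cB\Big[\Phi(h_0)e^{R_0}\exp\Big(R_1+D\xi-\tfrac12|\xi|^2\Big)\Big].
\]
If the fiber $Z$ of $\phi_H$ is closed, the term of $H$ equals $(-1)^{\dim B_H}\chi(Z)\int_{B_H}\tau(h_0)$, whatever $\xi$ is.
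\end{theorem}

This extends \cite[Theorem 1.3]{CM} to any depth, and to the first-order perturbations of Remark \ref{suff}.

\subsection*{Historical notes}
The formula for manifolds with boundary and corners is due to Allendoerfer-Weil \cite{AW} and Chern \cite{Ch}; Moroianu \cite{Mo} extended it to general polyhedral manifolds. Gauss-Bonnet formulas in arbitrary depth were known for piecewise flat spaces \cite{Che}, for cone manifolds, whose links are spherical \cite{McM}, and for tame subsets of Euclidean space \cite{Fu,BK}. The index theorem of Albin and Gell-Redman \cite{AG} treats totally geodesic wedge metrics in any depth, with singular contributions given by non-local spectral invariants. For isolated cones see also \cite{Mar}, and for fibered boundaries \cite{A,DW}. Perturbations of size $x^{1+\delta}$ were handled by Atiyah and LeBrun \cite{AL} for circle links in dimension four.

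Our main tool is the Thom form of Mathai and Quillen \cite{MQ}. Proposition \ref{loc} is a bundle version of the Allendoerfer-Weil theorem, and writing its integrand as a Gaussian integral is familiar from \cite{AT}. The idea of extending the Levi-Civita connection to a rescaled tangent bundle is taken from \cite{Va,CM,AG}.

\section{The Thom form. General facts}

Let $E\to M$ be any Euclidean bundle of rank $n$ with a metric connection $\nabla$. Double forms are now forms with values in $\Lambda E^*$. The Berezin integral acts on the second factor and produces forms twisted by the orientation bundle of $E$. With $v$ the tautological section over the total space of $E$, the Mathai-Quillen form is
\begin{align*}
\cU=(2\pi)^{-n/2}\cB(e^Q),&&Q=R+\nabla v-\tfrac12|v|^2 .
\end{align*}
It has integral $1$ on each fiber. It is also closed. Indeed, if $\iota_v$ is contraction in the second factor, then $(d^\nabla+\iota_v)Q=0$ by the Bianchi identity and $d^\nabla\nabla v=-\iota_vR$. Both operators obey the Leibniz rule with sign $(-1)^p$ in bi-degree $(p,p)$. Hence $(d^\nabla+\iota_v)e^Q=0$, while $\cB\iota_v=0$.

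\begin{lem}\label{nil}
Let $(Z^m,h)$ be closed, with Levi-Civita connection $D$. Let $\xi=\sum\xi_\mu\varepsilon_\mu$, where the $\xi_\mu$ are vector fields and the $\varepsilon_\mu$ are nilpotent elements of a commutative algebra. Then
\[
(2\pi)^{-m/2}\int_Z\cB\exp\big(R+D\xi-\tfrac12|\xi|^2\big)=\chi(Z).
\]
\end{lem}
\begin{proof}
For real $\varepsilon_\mu$ the left side is $\int_Z\xi^*\cU$, which by Stokes' theorem equals $\int_Z\eu(h)=\chi(Z)$. Its Taylor series in the $\varepsilon_\mu$ is therefore constant, and we may substitute nilpotent elements in it.
\end{proof}

Assume now that $E$ is identified with $TM$ over $M^\circ$. This identifies their orientation bundles over all of $M$. Attach an outer collar to $M$, made of one piece $F\times\bR_+^k$ for each face $F\subset H_1\cap\dots\cap H_k$. The coordinate $t_j$ on $\bR_+^k$ continues $-x_j$, and this orients each piece relative to $M$.

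\begin{prop}\label{loc}
Let $\nu_H$ be unit sections of $E|_H$ with $\langle\nu_H,\nu_{H'}\rangle\geq0$ on $H\cap H'$. Suppose that $E$ has a section $Y$ such that $\langle Y,\nu_H\rangle<0$ on every $H$, and $d\rho(Y)<0$ on $M^\circ$ near $\partial M$. Then
\begin{align*}
\chi(M)=(2\pi)^{-n/2}\int_M\cB(e^R)+\sum_F\int_{F\times\bR^k_+}s^*\cU,&& s=-\sum_{j=1}^k t_j\nu_{H_j}.
\end{align*}
\end{prop}
\begin{proof}
After a change in the interior, $Y$ has non-degenerate zeros. For small $\epsilon$ the set $\{\rho\geq\epsilon\}$ is a manifold with smooth boundary, homotopy equivalent to $M$, and $Y$ points out of it. By Poincar\'e-Hopf the indices of $Y$ add up to $\chi(M)$.

Let $I(\lambda)$ be the sum of the integrals of $(\lambda Y+s)^*\cU$ over all pieces, including $M$ itself, where $s=0$. The sections agree where two pieces meet and $\cU$ decays like a Gaussian. The boundary terms in Stokes' theorem thus cancel in pairs, and $I(\lambda)=I(0)$ for all $\lambda\geq0$. On a piece with $k\geq1$ we have $|\lambda Y+s|^2\geq c\lambda^2+|t|^2$ with $c>0$, so its contribution tends to $0$ as $\lambda\to\infty$. The integral over $M$ concentrates at the zeros of $Y$ and tends to the sum of their indices.
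\end{proof}

Suppose that the $\nu_j=\nu_{H_j}$ are orthonormal along $F$, and let $W$ be their orthogonal complement. In $\nabla s=-\sum dt_j\otimes\nu_j-\sum t_j\nabla\nu_j$ each $dt_j$ comes with $\nu_j$. Therefore
\begin{equation}\label{face}
\int_{F\times\bR^k_+}s^*\cU=(2\pi)^{-n/2}\int_F\int_{\bR_+^k}\cB_W\exp\Big(R-\sum_j t_j\nabla\nu_j-\tfrac12|t|^2\Big)dt .
\end{equation}
Here double forms are restricted to $TF$ in the first factor and to $W$ in the second. Orientations of $TF$ and $W$ are matched so that $\partial_{t_j}$ corresponds to $-\nu_j$.

\section{Wedge manifolds: the Levi-Civita connection}

From now on $E$ is the wedge tangent bundle. The identity over $M^\circ$ extends to a bundle map $\theta:TM\to E$, given by $\theta(\partial_a)=w_ae_a$.

\subsection{The connection along a face}
In this subsection $g$ is a wedge metric whose Levi-Civita connection $\nabla$ extends smoothly to $E\to M$. We work near an interior point of $F=\{x_1=\dots=x_k=0\}$. Let $T^j\subset TF$ be spanned by the $\partial_{y_l}$ with $l\geq j$, so that $T^j/T^{j+1}=TZ_j$. Let $E_j$ be spanned by the $e_a$ of level at most $j$.

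\begin{lem}\label{struct}
The following hold on $F$.
\begin{itemize}
\item[(a)] If $u^a$ belongs to $y_j$ with $j\geq1$, then $\nabla_ae_{x_j}=e_a$, and $\nabla_ae_b=0$ whenever $u^b$ precedes $x_j$.
\item[(b)] Let $A\in T^i$, $A'\in T^j$, $v\in E_{i'}$, $v'\in E_{j'}$, with $i\leq j$ and $i'\leq j'$. Then $R(A,A';v,v')=0$ unless $i\leq i'$ and $j\leq j'$.
\end{itemize}
\end{lem}
\begin{proof}
(a) The identity $\nabla_a\partial_b=\nabla_b\partial_a$ reads
\[
\nabla_ae_b=\frac{\partial_b\rho_j}{w_b}\,e_a+\frac{\rho_j}{w_b}\,\nabla_be_a .
\]
If $u^b$ has level less than $j$, the last term vanishes on $F$. The coefficient of $e_a$ is $\rho_j/\rho_l$ if $u^b=x_l$, and is $0$ if $u^b$ is a $y$-coordinate.

(b) The pair symmetry of the curvature gives
\begin{equation}\label{pair}
w_cw_d\,R(\partial_a,\partial_b;e_c,e_d)=w_aw_b\,R(\partial_c,\partial_d;e_a,e_b),
\end{equation}
and both curvature components are smooth on $M$. If $j>j'$, then $x_j$ divides $w_aw_b$ but not $w_cw_d$. If $i>i'$, the same holds for $x_i^2$. In either case $R(\partial_a,\partial_b;e_c,e_d)$ vanishes on $F$.
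\end{proof}

Along $H_j$, let $K_j\subset E$ be spanned by the $e_a$ preceding $x_j$. Over the interior of $H_j$ we have $K_j=\theta(TH_j)$ and $K_j+\bR e_{x_j}=\theta(TM)$, so both bundles are intrinsic. Let $\nu_j=\nu_{H_j}$ be the unit section of $K_j+\bR e_{x_j}$ orthogonal to $K_j$ and such that $c_j:=\langle\nu_j,e_{x_j}\rangle>0$. It is smooth on the whole of $H_j$. On $F$, put $K_{k+1}=E$ and define $V_0,\dots,V_k$ by
\begin{align*}
V_0=K_1,&&K_{j+1}=K_j\oplus\bR\nu_j\oplus V_j\quad\text{(orthogonal sum)}.
\end{align*}
The $\nu_j$ are thus orthonormal, and $W=\bigoplus V_j$. Note that $V_j\subset E_j$ and $\nu_j\in E_{j-1}$.

\begin{definition}\label{data}
For $U\in T^i$ let $\bar U=\theta(U)$ if $i=0$, and $\bar U=\nabla_U\nu_i$ if $i\geq1$. For $U,U'\in T^i$ and $j>i$ put
\begin{align*}
h_i(U,U')=\langle\bar U,\bar U'\rangle,&&\sigma_j^i(U,U')=-\langle\nabla_U\nu_j,\bar U'\rangle,
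\end{align*}
and let $\sigma_j=\sum_{i<j}\sigma_j^i$.
\end{definition}

For a coordinate field $U$ of $F$, the bar always refers to the level of $U$. We regard $h_j$, $\sigma_j$ and $q_j:=\sigma_j-h_j$ as block-diagonal forms on $\bigoplus TZ_i$, extended by zero to the blocks where they were not defined.

\begin{lem}\label{conn}
Let $U,U'$ be coordinate fields of $F$ of level $i$.
\begin{itemize}
\item[(a)] $\bar U$ is the orthogonal projection of $e_U/c_i$ on $V_i$, where $c_0=1$. Both $\bar U$ and $\nu_i$ are parallel along $T^{i+1}$.
\item[(b)] $h_i$ is a metric on $TZ_i$ depending only on $y_0,\dots,y_i$. The form $\sigma^i_j$ is a symmetric form on $TZ_i$ depending only on $y_0,\dots,y_j$.
\item[(c)] If $D$ is the Levi-Civita connection of $(Z_i,h_i)$ and $\grad_j$ is the gradient on $Z_j$, then
\begin{align*}
\nabla_U\bar U'=\overline{D_UU'}+N(U,U'),&&
N(U,U')=\sum_{j}q_j(U,U')\,\nu_j+\sum_{j>i}\overline{\grad_j\sigma_j(U,U')} .
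\end{align*}
\end{itemize}
\end{lem}
\begin{proof}
(a) For $i=0$ we have $\bar U=e_U$. Let $i\geq1$. By Lemma \ref{struct}(a), $K_i$ has a frame parallel along $U$, so $\nabla_U\nu_i$ is orthogonal to $K_i\oplus\bR\nu_i$. Write $e_{x_i}=c_i\nu_i+\kappa$ with $\kappa\in K_i$. Differentiation gives
\begin{equation}\label{eU}
e_U=(Uc_i)\,\nu_i+c_i\nabla_U\nu_i+\nabla_U\kappa ,
\end{equation}
which proves the first claim. The frame $(e_a)$ of $K_{i+1}$ is parallel along $T^{i+1}$, so its Gram matrix is constant along $T^{i+1}$. The coefficients of $\nu_i$ and $\bar U$ in this frame depend only on that matrix, and the second claim follows.

(b), (c) By (a), $h_i$ has the stated properties and $\sigma_j^i(U,U')=\langle\nabla_U\bar U',\nu_j\rangle$ descends to $TZ_i$. Next, $\nabla_U\bar U'$ is symmetric in $U,U'$. For $i=0$ this is the vanishing of torsion. For $i\geq1$ the antisymmetric part is $R(U,U')\nu_i$, which vanishes by Lemma \ref{struct}(b) because $\nu_i\in E_{i-1}$. Hence $\sigma_j^i$ is symmetric, and the $V_i$-component of $\nabla_U\bar U'$ defines a torsion-free metric connection on $Z_i$, which must be $D$. For $i\geq1$ the $K_i$-component is zero, since $K_i$ is parallel along $U$, and the $\nu_i$-component is $-h_i(U,U')$.

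Finally, let $j>i$ and let $T$ be a coordinate field of $F$ of level at least $j$. Since $\nabla_T\bar U'=0$,
\[
T\sigma_j(U,U')=\langle R(T,U)\bar U',\nu_j\rangle+\langle\nabla_U\bar U',\nabla_T\nu_j\rangle .
\]
The curvature term vanishes by Lemma \ref{struct}(b), as $\bar U',\nu_j\in E_{j-1}$. If $T$ has level greater than $j$, the last term vanishes too, and (b) is proved. If $T$ has level $j$, the last term is $\langle\nabla_U\bar U',\bar T\rangle$. This identifies the $V_j$-component.
\end{proof}

\subsection{Exact metrics}

\begin{prop}\label{equiv}
A wedge metric is exact if and only if its Levi-Civita connection extends to a smooth connection on $E\to M$.
\end{prop}
\begin{proof}
Put $G_{ab}=\langle e_a,e_b\rangle$ and $g_{ab}=w_aw_bG_{ab}$. The Koszul formula gives
\begin{equation}\label{koszul}
2\langle\nabla_ce_a,e_b\rangle=\partial_cG_{ab}+G_{ab}\,\partial_c\log\frac{w_b}{w_a}+\frac{\partial_ag_{bc}-\partial_bg_{ac}}{w_aw_b}.
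\end{equation}
The right side is a smooth function divided by a power of $\rho$. By Taylor's formula, such a function is smooth as soon as it is smooth near the interior points of all hypersurfaces. So we may assume $k=1$, with coordinates $(y,x,z)$ and weights $w_y=w_x=1$, $w_z=x$.

Let $g$ be as in \eqref{model}. The right side of \eqref{koszul} is linear in $g$. For $x\alpha$ its first two terms are smooth. So is $\partial_a(xw_bw_c\alpha_{bc})/(w_aw_b)$, because $x/w_a$ is smooth, and $w_a=1$ when $u^a=x$. For the remaining, block-diagonal, part of $g$ the second term is zero. The only non-zero contributions to the third are of the forms $\partial_yb_{ij}$ and $\partial_a(x^2h_{pq})/(xw_a)$, which are smooth.

Conversely, suppose that $\nabla$ extends. On $\{x=0\}$ write $e_x=c\nu+\sum p^ie_{y^i}$, where $c>0$ and the $p^i$ are functions of $(y,z)$. By \eqref{eU},
\[
e_z\equiv(\partial_zc)\,\nu+\sum(\partial_zp^i)\,e_{y^i}\pmod{V_1}.
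\]
Take the new adapted coordinates $\tilde x=cx$, $\tilde y=y+xp$, $\tilde z=z$. Evaluating on $e_y,e_x,e_z$, we see that along $\{x=0\}$ the covectors $d\tilde x$ and $d\tilde y^i$ give the coefficients of $\nu$ and $e_{y^i}$ in $E=K_1\oplus\bR\nu\oplus V_1$. The covectors $\tilde x\,d\tilde z$ vanish on $K_1\oplus\bR\nu$. The new frame at the boundary therefore consists of $\nu$, the $e_{y^i}$, and a frame of $V_1$. By Lemma \ref{struct}(a), $\langle e_{y^i},e_{y^j}\rangle$ is independent of $z$. This is \eqref{model}.
\end{proof}

In the coordinates \eqref{model} we have $\nu=e_x$ at the boundary, and \eqref{koszul} yields \eqref{k1}.

\section{Gauss-Bonnet on wedge manifolds}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{equiv}, the curvature is a smooth section of $\Lambda^2T^*M\otimes\Lambda^2E^*$. Hence $\eu(g)$ is smooth on $M$.

\emph{Step 1: localization.} We check the hypotheses of Proposition \ref{loc} for the normals $\nu_H$. In an adapted chart $\rho=f\rho_k$ with $f>0$, and
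\begin{equation}\label{drho}
d\rho=f\sum_j\frac{\rho_k}{\rho_j}\,\rho_{j-1}dx_j+\rho_k\,df
\end{equation}
is a smooth section of $E^*$. At a point of $F$ it agrees on $E_{k-1}$ with $f\rho_{k-1}dx_k$. It therefore kills $\nu_1,\dots,\nu_{k-1}$ and is positive on $\nu_k$. So the vector $Y=-\sum\nu_j$ satisfies $d\rho(Y)<0$ and $\langle Y,\nu_j\rangle<0$ at that point. These conditions are open and convex, and a partition of unity provides a global $Y$.

The contribution of $F$ is now given by \eqref{face}. After integration in $t$ its integrand is a smooth density on the compact face $F$. It remains to compute this density at interior points.

\emph{Step 2: reduction to diagonal components.} Split $TF=\bigoplus TZ_j$ by the coordinates and identify $TZ_j$ with $V_j$ by $U\mapsto\bar U$. By Lemma \ref{conn}(a), the passage from the frame $(e_a)$ to the frame made of the $\nu_j$ and the $\bar U$ is triangular with positive diagonal. So this identification matches orientations as required in \eqref{face}.

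Call the \emph{excess} of a component of a double form the sum of the levels of its arguments in $W$ minus the sum of the levels of its arguments in $TF$. The excess is additive under products, and it is zero in top degree.

By Lemma \ref{struct}(b), $R$ has no components of negative excess, and in those of excess zero the two pairs of levels coincide. If $T$ has higher level than $U$, then $\langle\nabla_T\nu_j,\bar U\rangle=-\langle\nu_j,\nabla_T\bar U\rangle=0$. So $\nabla\nu_j$ has no components of negative excess either. We may thus replace $R$ and $\nabla\nu_j$ in \eqref{face} by their parts of excess zero. By Lemma \ref{conn}(c), that part of $-\nabla\nu_j$ is $q_j$.

\emph{Step 3: the curvature.} We claim that the part of $R$ of excess zero is
\begin{equation}\label{curv}
R_0+\sum_{j=1}^k\Big(R_j+\Hess\sigma_j-\tfrac12|d\sigma_j|^2-\tfrac12q_j^2\Big).
\end{equation}
For coordinate fields on $F$ we have
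\begin{equation}\label{RR}
\begin{split}
R(A,A';\bar C,\bar C')={}&A\langle\nabla_{A'}\bar C',\bar C\rangle-A'\langle\nabla_A\bar C',\bar C\rangle\\
&-\langle\nabla_{A'}\bar C',\nabla_A\bar C\rangle+\langle\nabla_A\bar C',\nabla_{A'}\bar C\rangle .
\end{split}
\end{equation}
Recall also that $\frac12q^2(A,A';C,C')=q(A,C)q(A',C')-q(A,C')q(A',C)$ for a $(1,1)$ form $q$.

Suppose first that all four fields have level $i$. By Lemma \ref{conn}(c), the right side of \eqref{RR} is
\[
R_i(A,A';C,C')-\langle N(A,C),N(A',C')\rangle+\langle N(A,C'),N(A',C)\rangle ,
\]
and this is the value of \eqref{curv}.

Suppose next that $A,C$ have level $j$ and $A',C'$ have level $i<j$. Then $\nabla_A\bar C'=0$, so only the first and third terms of \eqref{RR} remain. Put $s=\sigma_j(A',C')$. By Lemma \ref{conn}(c), the first term is $ACs$ and the third is
\[
-(D_AC)s-\sum_lq_l(A,C)\,q_l(A',C')-\sum_{l>j}\big\langle d\sigma_l(A,C),d\sigma_l(A',C')\big\rangle .
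\]
Since $ACs-(D_AC)s=\Hess s\,(A,C)$ and all $q_l,\sigma_l$ are block-diagonal, the sum is again the value of \eqref{curv}. The claim is proved.

\emph{Step 4: the Gaussian integrals.} The exponent in \eqref{face} has become
\[
R_0+\sum_{j=1}^k\Big(R_j+\Hess\sigma_j-\tfrac12|d\sigma_j|^2-\tfrac12(t_j-q_j)^2\Big).
\]
The identity $\int_0^\infty e^{-(t-q)^2/2}dt=\sqrt{2\pi}\,\Phi(q)$ holds for real $q$, hence for nilpotent $q$ by Taylor expansion. As $n-k=\dim F$, we obtain \eqref{Omega}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{prod}]
By \eqref{k1} and Lemma \ref{struct}(a), the form $\langle\nabla_U\nu_H,v\rangle$ with $U\in TH$ and $v\in\theta(TH)$ vanishes over the interior of $H$. By continuity all $\sigma_j$ vanish on all faces. The Berezin integral in \eqref{Omega} then factors over the $Z_j$.
\end{proof}

\begin{example}
If $\partial M$ is smooth and the fibers are points, then $\Omega_{\partial M}=(2\pi)^{-(n-1)/2}\cB(\Phi(\sigma)e^{R_0})$ is Chern's boundary integrand. For a polygon with its vertices blown up, a vertex of angle $\gamma$ produces one hypersurface, contributing $-\gamma/2\pi$, and two corners, each contributing $\Phi(0)^2=1/4$. The total is the exterior angle divided by $2\pi$.
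\end{example}

\begin{example}
For $i=1,2$ let $S_i$ be a closed surface with one flat conical point of angle $2\pi\beta_i$, and let $P_i$ be its Euler integral. Resolve $S_1\times S_2$. The two edges contribute $-\beta_1P_2$ and $-\beta_2P_1$. The link of the vertex has curvature $1$ and volume $\beta_1\beta_2\vol(S^3)$, so it contributes $-\beta_1\beta_2$. Each of the two corners contributes $(-\beta_1)(-\beta_2)$. Corollary \ref{prod} gives $\chi(M)=(P_1-\beta_1)(P_2-\beta_2)$, as multiplicativity requires. The corner terms thus cannot be omitted.
\end{example}

\section{Wedge manifolds: perturbations}

\begin{proof}[Proof of Theorem \ref{pert}]
We may assume that $n$ is even. Work near the boundary, in the logarithmic coordinates of \eqref{neg}. There $\partial_a=\lambda_ae_a$, $\rho=O(\lambda_a)$ and $\partial_a\lambda_b=O(\lambda_b)$. Put $\Lambda_{ab}=(\lambda_a\lambda_b)^{1/2}$.

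Since $\nabla$ is smooth on $E$, we have $|\nabla_a\partial_b|=O(\lambda_b)$ and $R_{abcd}=O(\lambda_c\lambda_d)$. These bounds can be symmetrized using $\nabla_a\partial_b=\nabla_b\partial_a$ and $R_{abcd}=R_{cdab}$. With $\Gamma_{ab,e}=\langle\nabla_a\partial_b,\partial_e\rangle$ we get
\begin{align*}
\det g\asymp\prod\lambda_a^2,&&g^{ef}=O\big((\lambda_e\lambda_f)^{-1}\big),&&
\Gamma_{ab,e}=O(\Lambda_{ab}\lambda_e),&&R_{abcd}=O(\Lambda_{ab}\Lambda_{cd}).
\end{align*}
Replacing $g$ by $g+\beta$ changes each of these four quantities by $O(\rho^\delta)$ times the same bound. For the first two this follows from $\beta_{ab}=O(\rho^\delta\lambda_a\lambda_b)$. For $\Gamma$ it follows from \eqref{neg} and
\begin{align*}
\rho\Lambda_{ab}=O(\Lambda_{ab}\lambda_e),&&\rho\Lambda_{ae}=O(\Lambda_{be}\Lambda_{ae})=O(\Lambda_{ab}\lambda_e).
\end{align*}
Finally, $R_{abcd}$ is a combination of terms of the types $g^{ef}\Gamma_{ac,e}\Gamma_{bd,f}$ and $\partial_b\partial_dg_{ac}$. The former are covered by the preceding estimates, and the latter by $\rho\Lambda_{ac}=O(\Lambda_{bd}\Lambda_{ac})$.

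The Euler density is $(\det g)^{-1/2}|du|$ times a combination of products of curvature components, in which every coordinate index occurs exactly twice. All the weights $\lambda_a$ therefore cancel, and
\begin{equation}\label{dom}
|\eu(g+\beta)-\eu(g)|\leq C\rho^\delta\,\frac{dx_1\cdots dx_k}{x_1\cdots x_k}\,|dy| .
\end{equation}
The right side is integrable.

Choose a smooth function $\psi:\bR\to[0,1]$ equal to $0$ near $0$ and to $1$ on $[1,\infty)$, and put $g_\epsilon=g+\psi(\rho/\epsilon)\beta$. This metric equals $g$ near $\partial M$. Chern's formula on $\{\rho\geq\epsilon'\}$, for small $\epsilon'$, then shows that $\int\eu(g_\epsilon)=\int\eu(g)$. The tensors $\psi(\rho/\epsilon)\beta$ satisfy \eqref{neg} uniformly in $\epsilon$, so \eqref{dom} holds uniformly for $g_\epsilon$. By dominated convergence, $\int\eu(g+\beta)=\int\eu(g)$. The failure for $\delta=0$ is shown in the next example.
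\end{proof}

\begin{example}\label{sharp}
Let $S$ be a closed surface containing a flat disk with polar coordinates $(x,\vartheta)$, and let $T^2$ be a flat torus of area $1$. Blow up the center of the disk and let $M$ be the product with $T^2$, so that $\chi(M)=0$. Consider $g=g_S+\varphi^2|dy|^2$, where $\varphi>0$ is a function on the punctured surface equal to $1$ outside a smaller disk.

The Euler density vanishes outside the disk. Inside it, $R=-\varphi\Hess\varphi\cdot|dy|^2-\frac12\varphi^2|d\varphi|^2(|dy|^2)^2$ as a double form, which gives $\eu(g)=\frac1{2\pi^2}\det(\Hess\varphi)\,dA\,dy$. If $\varphi_1,\varphi_2$ are the Cartesian partial derivatives, Stokes' theorem yields
\[
J(\epsilon):=\int_{x\geq\epsilon}\eu(g)=-\frac1{4\pi^2}\oint_{x=\epsilon}(\varphi_1\,d\varphi_2-\varphi_2\,d\varphi_1).
\]
For radial $\varphi$ this equals $-\varphi'(\epsilon)^2/2\pi$. We prescribe $\varphi$ near $x=0$ in four ways.
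\begin{itemize}
\item[(a)] $\varphi=1+cx$ with $c\neq0$. This is a perturbation of order $\delta=0$ of the product metric, and $J=-c^2/2\pi\neq0$. The defect is exactly the term of $\sigma=-c|dy|^2$ in Theorem \ref{main}.
\item[(b)] $\varphi=1+x\sin(\log x)$. Again $\delta=0$, and $J(\epsilon)$ has no limit.
\item[(c)] $\varphi=1+x^\gamma$ with $0<\gamma<1$. Then $J(\epsilon)\to-\infty$.
\item[(d)] $\varphi=2+\cos\vartheta$. This is a smooth wedge metric which is not exact, and $J(\epsilon)=-1/(4\pi\epsilon^2)$.
\end{itemize}
\end{example}

\section{Manifolds with fibered corners}\label{complete}

By \eqref{drho}, the dual of $E^\infty$ has near a point of a face the frame made of $\rho^{-2}d\rho$ and of the $\rho^{-1}w_a\,du^a$ with $u^a\neq x_k$. Along $\partial M$ the sections of $\rho^{-1}E^*$ span a hyperplane in this dual. Let $f$ be the section of $E^\infty|_{\partial M}$ which is killed by this hyperplane and on which $\rho^{-2}d\rho$ equals $1$.

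\begin{proof}[Proof of Theorem \ref{qfb}]
Apply Proposition \ref{loc} with $\nu_H=\nu:=f/|f|$ for every $H$, and with $Y$ an extension of $-f$. For $k\geq2$ the section $s=-(\sum t_j)\nu$ factors through $F\times\bR_+$, whose dimension is less than $n$, so $s^*\cU=0$. Each $H$ contributes \eqref{face} with $k=1$, and the integrand is smooth on $H$. We compute it at an interior point.

Take adapted coordinates with $x=\rho$, and the frame $f_x=x^2\partial_x$, $f_y=x\partial_y$, $f_z=\partial_z$. On $H$ we have $f=f_x$. As in Lemma \ref{struct}(a), the identities $\nabla_a\partial_b=\nabla_b\partial_a$ give, on $H$,
\begin{align}\label{str2}
\nabla_{\partial_z}f_x=0,&&\nabla_{\partial_z}f_y=0,&&\nabla_{\partial_y}f_x=-f_y .
\end{align}
Assign to $x,y,z$ the levels $-1,0,1$. By \eqref{pair} with $w_x=x^{-2}$, $w_y=x^{-1}$, $w_z=1$, the component $R(\partial_a,\partial_b;f_c,f_d)$ vanishes on $H$ when the levels of $a,b$ have a larger sum than those of $c,d$.

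Let $K=\bR\nu\oplus V_0$ be the span of $f_x$ and the $f_y$, and let $V_1=K^\perp$. For a $y$-coordinate field $U$, put $\bar U=-\nabla_U\nu$. By \eqref{str2} this is the projection of $f_U/|f|$ on $V_0$. For a $z$-coordinate field $T$, let $\bar T$ be the projection of $f_T$ on $V_1$. Define $h_0$, $h_1$ and $\xi$ by
\begin{align*}
h_0(U,U')=\langle\bar U,\bar U'\rangle,&&h_1(T,T')=\langle\bar T,\bar T'\rangle,&&h_1(\xi(U,U'),T)=\langle\nabla_U\bar U',\bar T\rangle .
\end{align*}
By \eqref{str2}, $\nu$ and $\bar U$ are parallel along the fibers, so $h_0$ is a metric on the base. We claim that
\begin{align}\label{conn2}
\nabla_U\bar U'=\overline{D_UU'}+h_0(U,U')\,\nu+\overline{\xi(U,U')},&&\nabla_T\bar T'=\overline{D_TT'} .
\end{align}
Indeed, $\nabla_U\bar U'-\nabla_{U'}\bar U=-R(U,U')\nu$ is orthogonal to $V_0$ by the vanishing just noted. Moreover $\nabla_T$ preserves $K$ and $V_1$, and $\nabla_Tf_{T'}=\nabla_{T'}f_T$. In both cases the relevant component is thus a torsion-free metric connection, which proves \eqref{conn2}.

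Again $R$ has no components of negative excess, and $-\nabla\nu=h_0$. Inserting \eqref{conn2} and $\nabla_T\bar U=0$ in \eqref{RR}, we find that the part of $R$ of excess zero is
\[
R_0+R_1+D\xi-\tfrac12|\xi|^2-\tfrac12h_0^2 .
\]
Integration in $t$ produces the factor $\sqrt{2\pi}\,\Phi(h_0)$, and the formula follows.

If the fiber is closed, integrate over it using Lemma \ref{nil}. Then note that $\cB(\Phi(h_0)e^{R_0})=(-1)^{\dim B_H}\cB(\Phi(-h_0)e^{R_0})$ for reasons of degree.
\end{proof}

\begin{rem}\label{suff}
As in Proposition \ref{equiv}, the hypothesis of Theorem \ref{qfb} need only be checked near interior points of hypersurfaces. It holds if there
\begin{align*}
g=\frac{dx^2}{x^4}+\frac{b_{ij}(y)\,dy^idy^j}{x^2}+h_{pq}(y,z)\,dz^pdz^q+x\alpha,&&\alpha(f_x,\cdot)=O(x),
\end{align*}
with $\alpha$ smooth on $E^\infty$; compare \cite[Proposition 1.5]{Va}. To see this, use \eqref{koszul} with the weights $x^{-2},x^{-1},1$. The only terms which could have a pole are $x^{-1}\partial_z\alpha(f_x,f_b)$, and these are smooth by assumption. The same formula gives $\xi(\partial_{y^i},\partial_{y^j})=-\frac12\grad_z\alpha(f_{y^i},f_{y^j})$. For second-order perturbations of a model metric $\xi$ therefore vanishes, and $H$ contributes $(-1)^{\dim B_H}\int_H\tau(h_0)\,\eu(h_1)$.
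\end{rem}

\section{Applications}

We first pass from $M$ to the singular space itself.

\begin{cor}
Let $\hat M$ be obtained from $M$ by collapsing the fibers of all the $\phi_H$. An exact wedge metric on $M$ induces one on each $B_H$, and
\[
\chi(\hat M)=(-1)^n\chi(M)+\sum_H(-1)^{\dim B_H}\chi(B_H).
\]
Thus \eqref{GB} expresses $\chi(\hat M)$ as a sum of local curvature integrals.
\end{cor}
\begin{proof}
The identity is the additivity of the compactly supported Euler characteristic over the strata. For $H=H_j$, the bundle $K_j$ is the pull-back of the wedge tangent bundle of $B_H$. By Lemma \ref{struct}(a) and continuity its metric is constant along the fibers, so it descends to $B_H$. The $K_j$-component of $\nabla$ along a local section of $\phi_H$ is smooth, metric and torsion-free. Proposition \ref{equiv} shows that the induced metric is exact.
\end{proof}

In dimension four, \eqref{Omega} takes a simple form for edges of positive dimension.

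\begin{cor}\label{four}
Let $M^4$ have an exact wedge metric, and let $H\to B$ be a closed boundary hypersurface with shape tensor $\sigma$. Denote Gaussian curvatures by $\kappa$.
\begin{itemize}
\item[(a)] If $B$ is a surface, $s$ is arc length on the link and $\sigma'=\partial_s\sigma$, the contribution of $H$ is
\[
\frac1{4\pi^2}\int_B\int_{S^1}\big(\det\sigma-\det\sigma'-\kappa_B\big)\,ds\,dA .
\]
\item[(b)] If $B$ is a curve with unit tangent $U$ and the link is $Z$, the contribution of $H$ is
\[
\frac1{4\pi^2}\int_B\int_Z\sigma(U,U)\,(\kappa_Z-1)\,dA\,ds .
\]
\end{itemize}
\end{cor}
\begin{proof}
In case (a) the top-degree part of the bracket in \eqref{Omega} is
\[
(2\pi)^{-1/2}\,h_1\big(-R_0+\tfrac12\sigma^2+\tfrac12\sigma'^2+\sigma\sigma''\big).
\]
Integrate the last term by parts and use $\cB(\sigma^2/2)=\det\sigma\,dA$. In case (b) the top-degree part is $(2\pi)^{-1/2}\big(\sigma(R_1-\frac12h_1^2)-h_1\Hess\sigma\big)$. Its last term is a Laplacian and integrates to zero.
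\end{proof}

Part (b) shows that an odd-dimensional edge, which contributes nothing for second-order perturbations, may well contribute at first order. Part (a) extends the Gauss-Bonnet formula of Atiyah and LeBrun \cite[Theorem 2.1]{AL}, which corresponds to a constant cone angle and $\sigma=0$. For instance, let $\Sigma$ be a closed surface in a closed $4$-manifold $X$, and let $g$ be an exact wedge metric on the blow-up of $\Sigma$ with cone angle $2\pi\beta$. Suppose that locally $ds=\beta\,d\vartheta$ and $\sigma=A_1\cos\vartheta+A_2\sin\vartheta$, with symmetric forms $A_1,A_2$ on $T\Sigma$. Then
\[
\chi(X)-(1-\beta)\chi(\Sigma)=\int_{X\setminus\Sigma}\eu(g)+\frac{\beta-\beta^{-1}}{4\pi}\int_\Sigma(\det A_1+\det A_2)\,dA .
\]
The last term vanishes for $\beta=1$, as it must for a smooth metric on $X$.

\begin{thebibliography}{ALMP}

\bibitem[AT]{AT} R.~J.~Adler, J.~E.~Taylor, \emph{Random fields and geometry}, Springer, 2007.

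\bibitem[A]{A} P.~Albin, \emph{A renormalized index theorem for some complete asymptotically regular metrics: the Gauss-Bonnet theorem}, Adv. Math. \textbf{213} (2007).

\bibitem[AG]{AG} P.~Albin, J.~Gell-Redman, \emph{The index formula for families of Dirac type operators on pseudomanifolds}, arXiv:1712.08513.

\bibitem[ALMP]{ALMP} P.~Albin, E.~Leichtnam, R.~Mazzeo, P.~Piazza, \emph{The signature package on Witt spaces}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{45} (2012).

\bibitem[AW]{AW} C.~B.~Allendoerfer, A.~Weil, \emph{The Gauss-Bonnet theorem for Riemannian polyhedra}, Trans. Amer. Math. Soc. \textbf{53} (1943), 101--129.

\bibitem[AL]{AL} M.~Atiyah, C.~LeBrun, \emph{Curvature, cones, and characteristic numbers}, arXiv:1203.6389.

\bibitem[BK]{BK} L.~Br\"ocker, M.~Kuppe, \emph{Integral geometry of tame sets}, Geom. Dedicata \textbf{82} (2000).

\bibitem[Che]{Che} J.~Cheeger, \emph{Spectral geometry of singular Riemannian spaces}, J. Differential Geom. \textbf{18} (1983), 575--657.

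\bibitem[Ch]{Ch} S.~S.~Chern, \emph{On the curvatura integra in a Riemannian manifold}, Ann. of Math. \textbf{46} (1945).

\bibitem[CM]{CM} D.~Cibotaru, S.~Moroianu, \emph{Odd Pfaffian forms}, arXiv:1807.00239.

\bibitem[CDR]{CDR} R.~J.~Conlon, A.~Degeratu, F.~Rochon, \emph{Quasi-asymptotically conical Calabi-Yau manifolds}, arXiv:1611.04410.

\bibitem[DW]{DW} X.~Dai, G.~Wei, \emph{Hitchin-Thorpe inequality for noncompact Einstein 4-manifolds}, Adv. Math. \textbf{214} (2007).

\bibitem[Fu]{Fu} J.~H.~G.~Fu, \emph{Curvature measures of subanalytic sets}, Amer. J. Math. \textbf{116} (1994).

\bibitem[Mar]{Mar} A.~G.~Marcone, \emph{A Gauss-Bonnet theorem for asymptotically conical manifolds and manifolds with conical singularities}, Thesis 9275, EPFL, 2019.

\bibitem[MQ]{MQ} V.~Mathai, D.~Quillen, \emph{Superconnections, Thom classes, and equivariant differential forms}, Topology \textbf{25} (1986).

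\bibitem[McM]{McM} C.~T.~McMullen, \emph{The Gauss-Bonnet theorem for cone manifolds and volumes of moduli spaces}, Amer. J. Math. \textbf{139} (2017).

\bibitem[Mo]{Mo} S.~Moroianu, \emph{Higher transgressions of the Pfaffian}, arXiv:2011.06538.

\bibitem[Va]{Va} B.~Vaillant, \emph{Index and spectral theory for manifolds with generalized fibred cusps}, arXiv:math/0102072.

\end{thebibliography}

\end{document}
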